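# A Ray–Knight theorem and the exact regularity of local times of stable super-Brownian motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Hong proved that, at a fixed time, the local time of one-dimensional super-Brownian motion with $(1+\beta)$-stable branching has a càdlàg spatial derivative with dense jumps. We prove this simultaneously for all times, and we find the exact variation index and the multifractal spectrum. We then identify the law of the total local time. Together with its derivative it is an explicit Markov process, a Doob transform of a time-changed integrated stable process. As an application we prove a law of the iterated logarithm, with its exact constant, at the edge of the range.

## 1. Introduction

Fix $0<\beta<1$ and put
$$\alpha=1+\beta,\qquad \gamma=1+\beta/2,\qquad \kappa=1+2/\beta .$$
Let $X$ be super-Brownian motion on $\mathbb R$, started from a finite measure $X_0$, with spatial generator $\frac12\Delta$ and branching mechanism
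$$\Psi(\lambda)=\lambda^\alpha=\int_0^\infty(e^{-\lambda r}-1+\lambda r)\,\pi(dr),\qquad \pi(dr)=c_\beta r^{-1-\alpha}dr .$$
Its jumps have the form $\Delta X_{s_i}=r_i\delta_{z_i}$. The local time $L_t(x)$ is the jointly continuous density of $\int_0^tX_s\,ds$. The total local time is $L=L_\infty$. We write $D_\pm$ for one-sided derivatives in space.

### 1.1 Known results

- Chen and Hong [CH] proved that, for a fixed $t<\infty$, $L_t$ almost surely has one-sided derivatives everywhere. Its corners are the atoms of $X_0$ and the sites of the jumps before time $t$. They are dense in $\{L_t>0\}$.
- Hong, Yang and Zhang [HYZ] proved, for $X_0=\delta_0$ and under the canonical measure, that $\{L>0\}$ is a bounded interval and that $L$ has pointwise Hölder exponent $\kappa$ at its endpoints. They also computed the one-point Laplace transforms of $L$. The exponent for quadratic branching is due to Hong [Ho].
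- For quadratic branching, Le Gall [LG] proved that $(L,L')$ is Markov, and Le Gall and Perkins [LP] found its stochastic differential equation. Both proofs use excursion theory for the Brownian snake. Metz-Donnadieu [MD] proved a discrete Markov property for labelled Galton–Watson trees.
- Mytnik and Wachtel [MW] computed the multifractal spectrum of a different object, the density of $X_t$.

To my knowledge, the three theorems below are new.

### 1.2 Regularity at all times

Let $\operatorname{Hol}(g,x)$ be the supremum of the $\eta$ such that $g(x')-P(x')=O(|x'-x|^\eta)$ near $x$ for some polynomial $P$. As in [CH], we remove the singularities of $X_0$ by setting
$$\bar L_t(x)=L_t(x)-\int e^{-|x-z|}X_0(dz).$$

**Theorem 1.** *For every finite $X_0$, almost surely, the following hold simultaneously for all $t\in(0,\infty]$.*

**(a)** *$L_t$ is a primitive of the càdlàg function $D_+L_t$, and for every $x$,*
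$$D_+L_t(x)-D_-L_t(x)=-2X_0(\{x\})-2\sum_{i:\,s_i<t}r_i\mathbf 1_{\{z_i=x\}}.\tag{1.1}$$
*The $z_i$ are distinct, and none is an atom of $X_0$. The corners are dense in $\{L_t>0\}$.*

**(b)** *$D_+L_t$ has finite $p$-variation on compact intervals for every $p>\alpha$. It has infinite $\alpha$-variation on every open interval meeting $\{L_t>0\}$.*

**(c)** *Suppose that $X_t$ has a locally bounded density, and let $V\subset\{L_t>0\}$ be a nonempty open interval. Then $\operatorname{Hol}(\bar L_t,x)\in[1,1+1/\alpha]$ for all $x\in V$, the value is $1+1/\alpha$ almost everywhere on $V$, and*
$$\dim_H\{x\in V:\operatorname{Hol}(\bar L_t,x)=1+\eta\}=\alpha\eta,\qquad 0\le\eta\le1/\alpha .$$
*The same holds for $L_t$ if $X_0$ has a bounded density on $V$, for example if $X_0(V)=0$.*

The hypothesis on $X_t$ in (c) holds almost surely for each fixed $t$, and for $t=\infty$, where $X_\infty=0$. We make no claim about the spectrum at the remaining exceptional times.

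### 1.3 The Ray–Knight theorem

Let $\xi$ be the spectrally positive $\alpha$-stable process with $Ee^{-\lambda\xi_s}=e^{s\Psi(\lambda)}$. For $\ell>0$ and $y\in\mathbb R$, put
$$I_s=\ell^2+4\int_0^s(y-\xi_u)\,du,\qquad S=\inf\{s:I_s=0\},\qquad x(s)=\int_0^sI_u^{-1/2}du .$$
The *free process*, with law $\mathbf P_{\ell,y}$ and lifetime $\zeta=x(S)$, is defined by
$$(\mathsf L_{x(s)},\mathsf Y_{x(s)})=(\sqrt{I_s},\,y-\xi_s),\qquad s<S .$$
It is a strong Markov process satisfying $\mathsf L_x=\ell+2\int_0^x\mathsf Y$ and $\mathsf Y_x=y-\xi(\int_0^x\mathsf L)$. Its generator is
$$\mathcal A=2y\,\partial_\ell+\ell\mathcal J,\qquad \mathcal Jg(y)=\int_0^\infty\big(g(y-r)-g(y)+rg'(y)\big)\pi(dr).$$

A second stable law enters through
$$\psi(\lambda)=\Big(\int_0^\lambda\Psi\Big)^{1/2}=\frac{\lambda^\gamma}{\sqrt{2+\beta}}=\int_0^\infty(e^{-\lambda z}-1+\lambda z)\,\Pi(dz),$$
where $\Pi(dz)$ is a multiple of $z^{-1-\gamma}dz$. Let $p_\ell$ be the $\gamma$-stable density with $\int e^{-\lambda y}p_\ell(y)\,dy=e^{\ell\psi(\lambda)}$.

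We prove in Section 4 that
$$h(\ell,y)=p_\ell(y)/\ell$$
is excessive for the free process and satisfies $\mathcal Ah=0$. Let $\mathbf Q_{\ell,y}$ be the Doob $h$-transform of $\mathbf P_{\ell,y}$, with cemetery state $(0,0)$. Its generator is
$$h^{-1}\mathcal A(hg)=2y\,\partial_\ell g+\ell\int_0^\infty\Big[\big(g(\ell,y-r)-g(\ell,y)\big)\frac{p_\ell(y-r)}{p_\ell(y)}+r\,\partial_yg\Big]\pi(dr).\tag{1.2}$$

Put $Y=\frac12D_+L$, $\check L(x)=L(-x)$, $\check Y=\frac12D_+\check L$, and $c_0=\beta/\sqrt{2+\beta}$.

**Theorem 2.** *Let $X_0=a\delta_0$ with $a>0$. Then $(L(0),Y(0))$ has density*
$$\frac a\ell\,p_\ell(y)\,p_\ell(-a-y),\qquad \ell>0,\ y\in\mathbb R.\tag{1.3}$$
*Given $(L(0),Y(0))=(\ell,y)$, the processes $(L(x),Y(x))_{x\ge0}$ and $(\check L(x),\check Y(x))_{x\ge0}$ are independent, with laws $\mathbf Q_{\ell,y}$ and $\mathbf Q_{\ell,-a-y}$.*

*More generally, if $X_0$ is carried by $(-\infty,0]$, then $(L(x),Y(x))_{x\ge0}$ is Markov with the same transitions. Its law is obtained by replacing $a$ with a random mass $\mathcal Z\ge0$ such that*
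$$Ee^{-\lambda\mathcal Z}=\exp\Big(-\int(\lambda^{-\beta/2}+c_0|x|)^{-2/\beta}X_0(dx)\Big).\tag{1.4}$$

Thus, in the state $(\ell,y)$, corners of size $2r$ occur at rate $\ell\,\frac{p_\ell(y-r)}{p_\ell(y)}\pi(dr)$ per unit length. As a consistency check, the same recipe with $\Psi(\lambda)=2\lambda^2$ gives the drift $8\ell p'_\ell(y)/p_\ell(y)$ found for $L'$ in [LP].

### 1.4 The edge of the range

Define $\theta>0$ by
$$\int_0^\infty\frac{dv}{2\sqrt{\theta^2+\psi(v)^2}}=1.\tag{1.5}$$
In terms of Euler's Beta function,
$$\theta=\Big[\tfrac12(2+\beta)^{-\frac{1+\beta}{2+\beta}}\,\mathrm B\big(\tfrac1{2+\beta},\tfrac{\beta}{4+2\beta}\big)\Big]^\kappa .$$

**Theorem 3.** *Let $X_0=a\delta_0$ with $a>0$, and let $R=\sup\{x:L(x)>0\}$. Almost surely,*
$$\limsup_{\varepsilon\downarrow0}\frac{L(R-\varepsilon)}{\varepsilon^\kappa\log\log(1/\varepsilon)}=\frac1\theta .$$
*Moreover, for every $\delta>0$, $L(R-\varepsilon)\ge\varepsilon^\kappa(\log(1/\varepsilon))^{-1-\delta}$ for all small $\varepsilon$. By symmetry, the same holds at the left endpoint.*

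In particular, the Hölder condition fails at the critical exponent $\kappa$, a case not covered by the theorems of [HYZ].

**Methods.** Theorem 1(c) follows Jaffard's scheme for Lévy processes [Ja]. The idea of viewing such a profile as a conditioned second-order process comes from Chapuy and Marckert [CM], who built on [BC]. The role of $p_\ell$ is suggested by [LG, LP]. Our proof of Theorem 2 uses no excursion theory. It rests on two facts: the Dirichlet-to-Neumann map of the log-Laplace equation solves a Burgers equation, and Laplace inversion turns that equation into the linear Feynman–Kac equation of the free process.

## 2. Results used

Write $C_c^+$ for the nonnegative continuous functions with compact support.

**(F1)** [FMW, Lemma 1.6]. The point measure $\sum_i\delta_{(s_i,z_i,r_i)}$ has compensator $ds\,X_s(dz)\,\pi(dr)$. For $\phi\in C_c^\infty$,
$$X_t(\phi)=X_0(\phi)+\tfrac12\int_0^tX_s(\phi'')\,ds+M_t(\phi),\tag{2.1}$$
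where $M_t(\phi)$ is the compensated sum of the $r_i\phi(z_i)$ over $s_i\le t$. We also use the standard fact that $X$ dies out in finite time.

**(F2)** [MP]. $L_t(x)$ is jointly continuous. For fixed $t>0$, $X_t$ almost surely has a continuous density.

**(F3)** [Is, Theorem 3.3]. For $f\in C_c^+$ we have $E_\mu e^{-\int fL}=e^{-\mu(u)}$, where $u$ is a bounded nonnegative $C^2$ solution on $\mathbb R$ of
$$\tfrac12u''=\Psi(u)-f.\tag{2.2}$$

**(F4)** [Dy]. Let $\mu$ be carried by $[x,\infty)$. Let $\mathcal Z$ be the exit mass at $x$, and let $\mathcal O$ be the occupation measure accumulated before the exit. Then
$$E_\mu e^{-\lambda\mathcal Z-\mathcal O(f)}=e^{-\mu(u_{x,\lambda})},$$
where $u_{x,\lambda}$ is a bounded nonnegative $C^2$ solution of (2.2) on $[x,\infty)$ with $u_{x,\lambda}(x)=\lambda$. This is Dynkin's integral equation in differential form.

**(F5)** Kendall's identity [Be, Theorem VII.1 and Corollary VII.3]. Consider a spectrally positive Lévy process of unbounded variation, with continuous densities $v_\ell$ satisfying $\int e^{-\lambda y}v_\ell(y)dy=e^{\ell\varphi(\lambda)}$. For $k\ge0$, let $\Phi(k)$ be the largest root of $\varphi=k$. Then, for almost every $a>0$,
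$$\int_0^\infty\frac a\ell\,e^{-k\ell}v_\ell(-a)\,d\ell=e^{-a\Phi(k)} .$$
By Fatou's lemma, "$\le$" holds for every $a>0$.

**(F6)** The density $p_1$ is continuous, strictly positive and unimodal (see [Ya] for unimodality). By scaling there is therefore $C_*<\infty$ such that
$$p_\ell(y')\le C_*\,p_\ell(y)\qquad\text{for all }\ell>0,\ y'\le y\le0.\tag{2.3}$$

**(F7)** The Bernstein–Freedman inequality [vdG, Lemma 2.1]. If $N$ is a locally square-integrable martingale with $N_0=0$ and $|\Delta N|\le1$, then
$$P\big(\sup_t|N_t|>u,\ \langle N\rangle_\infty\le v\big)\le2e^{-u^2/(2u+2v)} .$$

**(F8)** The mass transference principle [BV]. Let $0<s\le1$ and $\rho_j\to0$. If $\limsup_jB(x_j,\rho_j^s)$ has full Lebesgue measure in a nondegenerate interval $J$, then $\mathcal H^s(J\cap\limsup_jB(x_j,\rho_j))>0$.

## 3. Proof of Theorem 1

In this section $J$ is a compact interval, and constants may depend on $J$ and on the sample point.

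A jump has *class* $n\ge1$ if $r_i\in(2^{-n},2^{1-n}]$, and class $0$ if $r_i>1$. By (F1), each class is almost surely finite. Let $m_n$ be the integral of $r\,\pi(dr)$ over class $n$, so that $m_n\asymp2^{\beta n}$. Define the signed measures
$$D_t^n=\sum_{i\text{ of class }n,\ s_i\le t}r_i\delta_{z_i}-m_nL_t(z)\,dz .$$

### Step 1. A uniform estimate

We show that almost surely, for all $n\ge1$, all $t\le\infty$ and all intervals $I\subset J$,
$$|D_t^n(I)|\le C2^{-n}\Big(n+\sqrt{n2^{\alpha n}|I|}\Big).\tag{3.1}$$

We may assume that $J$ has integer endpoints and work on the event $\{\sup_JL\le K\}$. The martingale $t\mapsto2^{n-1}D^n_t(I)$ has jumps at most $1$. On this event its bracket is at most $v=cK2^{\alpha n}|I|$, with $c$ deterministic. With $u=20(n+\sqrt{nv})$, the bound in (F7) is at most $2e^{-5n}$.

There are $O(16^n)$ closed intervals with endpoints in $4^{-n}\mathbb Z\cap J$. By Borel–Cantelli, (3.1) holds for all of them when $n$ is large.

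On a single grid cell, the negative part of $D^n_t$ has mass at most $C2^{\beta n}4^{-n}\le C2^{-n}$. Hence the total variation of $D^n_t$ on the cell is at most $Cn2^{-n}$. A general interval consists of a grid interval and parts of at most two cells. This proves (3.1) for large $n$. The remaining $n$ are absorbed into $C$.

### Step 2. The derivative

Let $A^n_t$ be the right-continuous distribution function of $D^n_t$ that vanishes at $0$. Since $\alpha<2$, (3.1) shows that $A_t=\sum_nA_t^n$ converges uniformly on $[0,\infty]\times J$. Consequently:

- $A_t$ is càdlàg in $x$, with jump $\sum_{s_i\le t}r_i\mathbf 1_{\{z_i=x\}}$ at $x$;
- $t\mapsto A_t$ is càdlàg for the uniform norm on $J$.

For fixed $\phi$, Doob's inequality gives $\sum_{n\le N}D_t^n(\phi)\to M_t(\phi)$ in $L^2$, uniformly on bounded time intervals. So $M_t(\phi)=-\int\phi'A_t$. Using a countable dense family of test functions, we see that (2.1) holds almost surely for all $t$ and $\phi$, with this expression for $M_t$. In the sense of distributions,
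$$\tfrac12L_t''=X_t-X_0-A_t'.\tag{3.2}$$
Hence $L_t$ is a primitive of a càdlàg function, and (1.1) holds with the additional term $2X_{t-}(\{x\})$ on the right.

### Step 3. $X_{t-}$ has no atoms

This step is deterministic. Fix $0<t<\infty$ and $x\in\mathbb R$. Let $g_s$ be the heat kernel, and let $0\le\chi\in C_c^\infty$ equal $1$ near $x$. Put
$$\phi_s(z)=\varepsilon\,\chi(z)\,g_{t-s+\varepsilon^2}(z-x).$$
By (2.1), the distribution $X_s-M_s+M_{t-}$ is absolutely continuous in $s$, has derivative $\frac12X_s''$, and equals $X_{t-}$ at $s=t$. The product rule gives
$$X_{t-}(\phi_t)=X_0(\phi_0)+M_{t-}(\phi_0)+\int_0^tX_s\big(\partial_s\phi_s+\tfrac12\phi_s''\big)ds+\int_0^t(M_{t-}-M_s)(\partial_s\phi_s)\,ds .$$

The left side is at least $X_{t-}(\{x\})/\sqrt{2\pi}$. The first three terms on the right are $O(\varepsilon)$, because $t>0$ and the derivatives of $\chi$ vanish near $x$. The last term is bounded by
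$$C\int_0^t\frac{\varepsilon}{(t-s+\varepsilon^2)^{3/2}}\sup_{\operatorname{supp}\chi}|A_{t-}-A_s|\,ds .$$
The kernel has mass at most $2$ and concentrates at $s=t$, so this tends to $0$ with $\varepsilon$. Thus $X_{t-}(\{x\})=0$, which proves (1.1). The case $t=\infty$ follows from extinction.

The jump times are exhausted by countably many stopping times. After such a time $s_i$, the number of further jumps at $z_i$ has compensator zero, since the occupation measure has no atoms. So the $z_i$ are distinct. In the same way, they almost surely avoid any given countable set, in particular the atoms of $X_0$.

### Step 4. Counting jumps, and proof of (b)

By (3.1), $J$ contains at most $C2^{\alpha n}$ sites of class $n$. The total variation therefore satisfies $|D_t^n|(J)\le C2^{\beta n}$.

From now on, a *site* is a point $z_i$ with $s_i\le t$. Put $\delta_n=n^22^{-\alpha n}$. Suppose $J$ is nondegenerate and $\min_JL_t>0$. Comparing (3.1) with $m_n\int_IL_t\ge c2^{\beta n}|I|$ shows that, for large $n$:

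1. $J$ contains at least $c2^{\alpha n}$ sites of class $n$;
2. every subinterval of $J$ of length $\delta_n$ contains a site of class $n$.

For the second claim, note that the compensator is at least $cn^22^{-n}$, whereas the bound (3.1) is $O(n^{3/2}2^{-n})$.

At most one jump has $s_i=t$. So the corners are dense in $\{L_t>0\}$, which completes (a). Also $\sum r_i^\alpha=\infty$ over the corners in $J$, so the $\alpha$-variation is infinite.

Now let $\alpha<p\le2$ and let $J$ be arbitrary. By (3.1),
$$|D_t^n(I)|^p\le\begin{cases}Cn^p2^{-np}\,2^{\alpha n}|I|,&|I|\ge2^{-\alpha n},\\ C(n2^{-n})^{p-1}\,|D^n_t|(I),&|I|<2^{-\alpha n}.\end{cases}$$
Summing over a partition of $J$, we find that the $p$-variation seminorm of $A_t^n$ is at most $Cn2^{-n(1-\alpha/p)}$. This is summable in $n$. The remaining terms in $D_+L_t$ have finite variation, so (b) follows.

### Step 5. The pointwise exponent

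Assume the hypotheses of (c). By (3.2), $D_+\bar L_t+2A_t$ is locally Lipschitz.

For $x\in V$, let $d_n(x)$ be the distance from $x$ to the sites of class $n$. Set $e(x)=0$ if $x$ is a site, and otherwise
$$e(x)=\liminf_{n\to\infty}\frac{n\log2}{\log(1/d_n(x))}.$$
By Step 4, $d_n(x)\le\delta_n$ for large $n$, so $0\le e(x)\le1/\alpha$. We claim that
$$\operatorname{Hol}(\bar L_t,x)=1+e(x).\tag{3.3}$$
The exponent is always at least $1$. Since $X_t$ has no atoms, every site is a corner, and there the exponent equals $1$. So assume that $x$ is not a site.

For $0<\eta\le1/\alpha$, small $\varepsilon$, and $I\subset J$ with $|I|\le2\varepsilon$, geometric summation gives
$$\sum_{n:\,2^{-n}<\varepsilon^\eta}|D^n_t(I)|\le C\varepsilon^\eta\log\frac1\varepsilon,\qquad \sum_{n:\,2^{-n}\ge\varepsilon^\eta}m_n\int_IL_t\le C\varepsilon^{1-\beta\eta}\le C\varepsilon^\eta.\tag{3.4}$$

*Lower bound.* Let $0<\eta<e(x)$. For small $\varepsilon$, the interval $[x-\varepsilon,x+\varepsilon]$ contains no site of a class $n$ with $2^{-n}\ge\varepsilon^\eta$. By (3.4), the oscillation of $D_+\bar L_t$ on it is $O(\varepsilon^\eta\log(1/\varepsilon))$. Hence $\operatorname{Hol}(\bar L_t,x)\ge1+\eta$.

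*Upper bound.* Let $z$ be a site of class $n$ nearest to $x$, and take $\varepsilon=n^{-6}d_n(x)\le n^{-4}2^{-\alpha n}$. Then $\varepsilon^{1/\alpha}\log(1/\varepsilon)=o(2^{-n})$. All jumps are positive, so (3.4) with $\eta=1/\alpha$ gives
$$A_t(z+u)-A_t(z-u)\ge(1-o(1))2^{-n},\qquad 0<u\le\varepsilon .$$
Integrating in $u$ we get, for large $n$,
$$\bar L_t(z+\varepsilon)+\bar L_t(z-\varepsilon)-2\bar L_t(z)\le-n^{-6}d_n(x)\,2^{-n}.$$
Suppose $\operatorname{Hol}(\bar L_t,x)>1+\eta$ with $0<\eta<1$. Second differences annihilate affine functions, so the left side is $O(d_n(x)^{1+\eta})$. Then $d_n(x)^\eta\ge cn^{-6}2^{-n}$, and so $e(x)\ge\eta$. This proves (3.3).

### Step 6. The spectrum

Let $J\subset V$ be nondegenerate and let $\eta'>\eta$. Apart from the sites themselves, each point of $J\cap\{e\le\eta\}$ lies within $2^{-n/\eta'}$ of a site of class $n$ for infinitely many $n$. There are $O(2^{\alpha n})$ relevant sites of class $n$. Letting $\eta'\downarrow\eta$ gives $\dim_H\{e\le\eta\}\le\alpha\eta$.

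It follows that $\mathcal H^{\alpha\eta}(\{e<\eta\})=0$ for $\eta>0$. In particular, $e=1/\alpha$ almost everywhere.

Conversely, let $0<\eta\le1/\alpha$. The closed balls of radius $\delta_n$ about the sites of class $n$ cover $J$ for all large $n$. By (F8), the limsup of the concentric balls of radius $\delta_n^{1/(\alpha\eta)}$ has positive $\mathcal H^{\alpha\eta}$-measure in $J$. On this set $e\le\eta$. Therefore $\mathcal H^{\alpha\eta}(\{e=\eta\})>0$. For $\eta=0$, the level set is nonempty because it contains the sites in $V$.

Finally, if $X_0$ has a bounded density on $V$, then $L_t-\bar L_t$ is $C^{1,1}$ on $V$ and does not affect exponents below $2$. ∎

## 4. Proof of Theorem 2

### 4.1 Perturbed stable densities

Let $\mathcal N$ be the set of finite measures $\nu$ on $[0,\infty)$ with $\nu\le\Pi$ on $(0,\infty)$. Write $|\nu|$ for the mass of $\nu$ and $\hat\nu$ for its Laplace transform. For $\nu\in\mathcal N$, put
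$$w^\nu=\psi-\hat\nu,\qquad q^\nu_\ell(y)=\frac1{2\pi i}\int_{1+i\mathbb R}e^{\lambda y+\ell w^\nu(\lambda)}d\lambda.\tag{4.1}$$
The integral converges because $|\hat\nu|\le|\nu|$ and
$$\operatorname{Re}\psi(1+i\tau)\le C-c|\tau|^\gamma.\tag{4.2}$$
Note that $q^0_\ell=p_\ell$.

**Lemma 4.1.** *For $\nu\in\mathcal N$, the functions $e^{\ell|\nu|}q^\nu_\ell$ are the bounded continuous densities of a spectrally positive Lévy process with Lévy measure $\Pi-\nu$ on $(0,\infty)$ and Laplace exponent $w^\nu+|\nu|$. If $\nu\le\nu'$ in $\mathcal N$, then*
$$q_\ell^\nu=\sum_{k\ge0}\frac{\ell^k}{k!}\,q_\ell^{\nu'}*(\nu'-\nu)^{*k}.\tag{4.3}$$
*In particular $0\le q^{\nu'}_\ell\le q^\nu_\ell\le p_\ell$. Moreover,*
$$q_\ell^\nu(y)\ge(1-C_*\ell|\nu|)\,p_\ell(y)\qquad\text{for }y\le0.\tag{4.4}$$

*Proof.* We have
$$w^\nu(\lambda)+|\nu|=\lambda\int z\,\nu(dz)+\int_{(0,\infty)}(e^{-\lambda z}-1+\lambda z)(\Pi-\nu)(dz).$$
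This is a Laplace exponent, and the corresponding characteristic functions are integrable. Formula (4.1) is Laplace inversion. The two sides of (4.3) are continuous and have the same Laplace transform.

Applying (4.3) to the pair $0\le\nu$ and using $1/k!\le1/(k-1)!$ gives $p_\ell-q^\nu_\ell\le\ell\,p_\ell*\nu$. Now (2.3) yields (4.4). ∎

### 4.2 The Dirichlet-to-Neumann map

Bounded nonnegative solutions of (2.2) on $[x,\infty)$ are monotone in $f$ and in the boundary value. Indeed, suppose $u$ has smaller data than $\tilde u$. Then $u-\tilde u$ is convex on any component of $\{u>\tilde u\}$ and vanishes at its left end. It would therefore be unbounded if such a component existed.

In particular, $u_{x,\lambda}$ is unique. For $f=0$ it equals
$$u^0_{x,\lambda}(x')=\big(\lambda^{-\beta/2}+c_0(x'-x)\big)^{-2/\beta},\tag{4.5}$$
which solves $u'=-2\psi(u)$.

Fix $f\in C_c^+$ and define
$$w(x,\lambda)=-\tfrac12u_{x,\lambda}'(x),\qquad\lambda>0 .$$

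**Lemma 4.2.** *We have $w(x,\cdot)=w^{\nu_x}$ for some $\nu_x\in\mathcal N$ with $|\nu_x|\le\|f\|_1$, and $\nu_x=0$ to the right of the support of $f$. The extension of $w$ to $\mathbb R\times\{\operatorname{Re}\lambda>0\}$ is $C^1$ and satisfies*
$$\partial_xw=2w\,\partial_\lambda w-\Psi(\lambda)+f(x).\tag{4.6}$$

*Proof.* By (F4), the pair $(\mathcal Z,\mathcal O(f))$ is infinitely divisible on $\mathbb R_+^2$ under $P_{\delta_{x+\varepsilon}}$. So there are $b_1,b_2\ge0$ and a measure $n_\varepsilon$ such that
$$u_{x,\lambda}(x+\varepsilon)=b_1\lambda+b_2+\int(1-e^{-\lambda z-o})\,n_\varepsilon(dz,do),$$
$$u^0_{x,\lambda}(x+\varepsilon)=b_1\lambda+\int(1-e^{-\lambda z})\,n_\varepsilon(dz,do).$$

Put $d=u_{x,\lambda}-u^0_{x,\lambda}\ge0$. Then $d(x+\varepsilon)$ is completely monotone in $\lambda$. So is the pointwise limit
$$\psi(\lambda)-w(x,\lambda)=\lim_{\varepsilon\downarrow0}\frac{d(x+\varepsilon)}{2\varepsilon}.$$
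Since $d$ is bounded and $d''\ge-2f$, we have $d'(x)\le2\|f\|_1$. Bernstein's theorem gives $\psi-w(x,\cdot)=\hat\nu_x$ with $|\nu_x|\le\|f\|_1$. If $f=0$ on $[x,\infty)$, then $d=0$ and $\nu_x=0$.

For $k\ge2$, the $k$-th forward differences in $\lambda$ of $(\lambda-u_{x,\lambda}(x+\varepsilon))/(2\varepsilon)$ have sign $(-1)^k$. This passes to the limit $w(x,\cdot)$, so $\partial_\lambda^2w$ is completely monotone. It is also the Laplace transform of $z^2(\Pi-\nu_x)(dz)$. Hence $\nu_x\in\mathcal N$.

Now fix a real $\lambda>0$ and write $u=u_{x,\lambda}$. By uniqueness, $u'(x')=-2w(x',u(x'))$ for $x'\ge x$, as long as $u(x')>0$. Integrating (2.2) gives
$$w(x',u(x'))-w(x,\lambda)=\int_x^{x'}\big(f-\Psi(u)\big).\tag{4.7}$$
The functions $w(x',\cdot)$ are bounded and Lipschitz on $[\lambda/2,2\lambda]$, uniformly in $x'$. So $|u(x')-\lambda|\le C(x'-x)$ for small $x'-x$, uniformly in $x$. By (4.7), $w(\cdot,\lambda)$ is Lipschitz.

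The functions $\hat\nu_x$ are holomorphic and uniformly bounded on the right half-plane. By Vitali's theorem, $w$ and $\partial_\lambda w$ are jointly continuous on $\mathbb R\times\{\operatorname{Re}\lambda>0\}$.

Dividing (4.7) by $x'-x$ now shows that the right derivative of $w(\cdot,\lambda)$ is the right side of (4.6), which is continuous. This proves (4.6) for real $\lambda$. Its integrated form extends to $\operatorname{Re}\lambda>0$ by analytic continuation. ∎

### 4.3 Linearisation

**Lemma 4.3.** *The function $H(x,\ell,y)=q_\ell^{\nu_x}(y)/\ell$ is $C^1$ in $x$ and smooth in $(\ell,y)$. It satisfies $0\le H\le h$ and*
$$\partial_xH+\mathcal AH=f(x)\,\ell H .$$
*Taking $f=0$ gives $\mathcal Ah=0$.*

*Proof.* For a holomorphic function $m(\lambda)$ of polynomial growth, write
$$\langle m\rangle=\frac1{2\pi i}\int_{1+i\mathbb R}m(\lambda)\,e^{\lambda y+\ell w(x,\lambda)}d\lambda .$$
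Thus $H=\langle1\rangle/\ell$. By Lemma 4.2, $w$, $\partial_\lambda w$ and $\partial_xw$ grow at most polynomially on the contour, uniformly in $x$. So (4.2) justifies differentiation under the integral and integration by parts.

We have $\mathcal Je^{\lambda y}=\Psi(\lambda)e^{\lambda y}$, and $\int|e^{-\lambda r}-1+\lambda r|\,\pi(dr)\le C|\lambda|^\alpha$ on the contour. Hence
$$\partial_xH=\langle\partial_xw\rangle,\qquad \ell\mathcal JH=\langle\Psi\rangle,\qquad \partial_\ell H=\langle w/\ell-1/\ell^2\rangle .$$
Integration by parts gives $y\langle m\rangle=-\langle m'+\ell m\,\partial_\lambda w\rangle$. With $m=w/\ell-1/\ell^2$, the terms $\partial_\lambda w/\ell$ cancel, leaving
$$y\,\partial_\ell H=-\langle w\,\partial_\lambda w\rangle .$$
Therefore, by (4.6),
$$\partial_xH+\mathcal AH-f\ell H=\langle\partial_xw-2w\,\partial_\lambda w+\Psi-f\rangle=0 .$$
The bounds on $H$ come from Lemma 4.1. ∎

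### 4.4 The transformed process

For $0<\varepsilon<\ell$, let $\tau_\varepsilon=\inf\{x<\zeta:\mathsf L_x\le\varepsilon\}$, with $\inf\emptyset=\infty$.

Under $\mathbf P_{\ell,y}$ we have $x\wedge\tau_\varepsilon<\zeta$ for every finite $x$. Indeed, if $S<\infty$, then $\mathsf L$ tends to $0$ at $\zeta$. If $S=\infty$, then $I_s=O(s^2)$ by the law of large numbers, so $\zeta=\infty$.

The function $h$ is bounded on $[\varepsilon,\infty)\times\mathbb R$. By Itô's formula and Lemma 4.3,
$$\exp\Big(-\int_0^xf\mathsf L\Big)H(x,\mathsf L_x,\mathsf Y_x),\ \text{ stopped at }\tau_\varepsilon,\ \text{ is a bounded }\mathbf P_{\ell,y}\text{-martingale.}\tag{4.8}$$

Take $f=0$ and let $\varepsilon\downarrow0$. Fatou's lemma shows that $h$ is supermedian. Being continuous, it is excessive. Hence the $h$-transform $\mathbf Q_{\ell,y}$ exists and is strong Markov [CW, Chapter 11]. For stopping times $\tau$ and $\mathcal F_\tau$-measurable $\Xi\ge0$, it satisfies
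$$\mathbf Q_{\ell,y}[\Xi;\,\tau<\zeta]=h(\ell,y)^{-1}\,\mathbf P_{\ell,y}[\Xi\,h(\mathsf L_\tau,\mathsf Y_\tau);\,\tau<\zeta].\tag{4.9}$$
Formula (1.2) follows from $\mathcal Ah=0$.

By (4.8) and (4.9), $x\wedge\tau_\varepsilon<\zeta$ holds $\mathbf Q_{\ell,y}$-almost surely too. Since $\mathsf L$ is continuous and positive on $[0,\zeta)$, it follows that $x\wedge\tau_\varepsilon\uparrow x\wedge\zeta$ as $\varepsilon\downarrow0$.

The left derivative of $\mathsf L$ at $\tau_\varepsilon$ is nonpositive, and $\mathsf Y$ has no positive jumps. Therefore
$$\mathsf L_{\tau_\varepsilon}=\varepsilon\quad\text{and}\quad\mathsf Y_{\tau_\varepsilon}\le0\qquad\text{on }\{\tau_\varepsilon<\infty\}.\tag{4.10}$$

**Proposition 4.4.** *For $f\in C_c^+$, with $\nu_0$ as in Lemma 4.2,*
$$\mathbf Q_{\ell,y}\Big[\exp\Big(-\int_0^\zeta f(x)\mathsf L_x\,dx\Big)\Big]=\frac{q^{\nu_0}_\ell(y)}{p_\ell(y)} .$$

*Proof.* Let $F=H/h\in[0,1]$. Choose $b>0$ to the right of the support of $f$, and put $\tau=b\wedge\tau_\varepsilon$. By (4.8) and (4.9),
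$$F(0,\ell,y)=\mathbf Q_{\ell,y}\big[e^{-\int_0^\tau f\mathsf L}\,F(\tau,\mathsf L_\tau,\mathsf Y_\tau)\big].$$
If $\tau=b$, the last factor equals $1$. Otherwise it is at least $1-C_*\varepsilon\|f\|_1$, by (4.4) and (4.10). Let $\varepsilon\downarrow0$. ∎

### 4.5 Identification of the law

Let $f\in C_c^+$. Let $\nu^+$ and $\nu^-$ be the measures $\nu_0$ associated with $f$ and with $f(-\,\cdot)$. Put $k_\ell=q_\ell^{\nu^+}*q_\ell^{\nu^-}$, and let $u$ be as in (F3). We claim that
$$\int_0^\infty\frac a\ell\,k_\ell(-a)\,d\ell=e^{-au(0)}\qquad\text{for every }a>0.\tag{4.11}$$

By Lemma 4.1 and (F5), the left side equals $e^{-a\lambda}$ for almost every $a$, where $\lambda$ is the root of the strictly increasing function $w^{\nu^+}+w^{\nu^-}$. If $f=0$, then $\lambda=0=u(0)$. Otherwise $u(0)>0$, and uniqueness on each half-line gives
$$w^{\nu^+}(u(0))=-\tfrac12u'(0),\qquad w^{\nu^-}(u(0))=\tfrac12u'(0).$$
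So $\lambda=u(0)$ again.

For $a\ge a_0>0$ we have $k_\ell(-a)\le p_{2\ell}(-a)\le C_*p_{2\ell}(-a_0)$. By (F5), this bound is integrable against $d\ell/\ell$. Hence the left side of (4.11) is continuous in $a$, and the claim follows.

Taking $f=0$ shows that (1.3) is a probability density. Draw $(\ell,y)$ from it. Build a function $\tilde L$ on $\mathbb R$ by running $\mathbf Q_{\ell,y}$ to the right and, independently, $\mathbf Q_{\ell,-a-y}$ to the left. Call the two lifetimes $\zeta_+$ and $\zeta_-$. By Proposition 4.4, (4.11) and (F3),
$$Ee^{-\int f\tilde L}=\int_0^\infty\!\!\int_{\mathbb R}\frac a\ell\,q_\ell^{\nu^+}(y)\,q^{\nu^-}_\ell(-a-y)\,dy\,d\ell=E_{a\delta_0}e^{-\int fL}.$$

Replacing $f$ by $\varepsilon f$ and letting $\varepsilon\downarrow0$ shows that $\tilde L$ is locally integrable. The random measures $\tilde L\,dx$ and $L\,dx$ therefore have the same law, and we may couple them to be equal.

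Now $L$ is continuous, while $\tilde L$ is continuous on $(-\zeta_-,\zeta_+)$ and zero elsewhere. So $L=\tilde L$ everywhere. Taking one-sided derivatives proves the first part of the theorem. In particular, $R=\zeta_+$.

For the second part, let $f\in C_c^+$ vanish on $(-\infty,0]$, with $f\ne0$. By uniqueness and (4.5),
$$u(x)=\big(u(0)^{-\beta/2}+c_0|x|\big)^{-2/\beta},\qquad x\le0 .$$
A variable $\mathcal Z$ satisfying (1.4) exists, by (F4) reflected. Then
$$E_{X_0}e^{-\int fL}=Ee^{-u(0)\mathcal Z}=E\big[E_{\mathcal Z\delta_0}e^{-\int fL}\big].$$
This identifies the law of $L$ on $[0,\infty)$ as the stated mixture. ∎

## 5. Proof of Theorem 3

Let $X_0=a\delta_0$ and put $G(v)=\exp(-av^{-2/\beta})$. By Theorem 2 and translation, for $x>0$ the function $L(x+\cdot)$ on $[0,\infty)$ has the law of $L$ under $P_{\mathcal Z_x\delta_0}$, where
$$Ee^{-\lambda\mathcal Z_x}=G(c_0x+\lambda^{-\beta/2}),\qquad P(\mathcal Z_x=0)=G(c_0x).\tag{5.1}$$
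In particular, $R<\infty$ almost surely.

Note that $\alpha(\kappa-1)=\kappa+1$ and $\gamma(\kappa-1)=\kappa$. By the first identity, the free process is invariant under the scaling $(c^\kappa\mathsf L_{x/c},\,c^{\kappa-1}\mathsf Y_{x/c})$. By the second, $h$ is homogeneous under this scaling. Hence
$$\mathbf Q_{\ell,y}(\zeta\le r)=\mathbf Q_{r^{-\kappa}\ell,\;r^{1-\kappa}y}(\zeta\le1).\tag{5.2}$$

### 5.1 The law of the lifetime

**Lemma 5.1.** *There is $\nu\in\mathcal N$ with $|\nu|=\theta$ such that*
$$\mathbf Q_{\ell,y}(\zeta\le1)=q_\ell^\nu(y)/p_\ell(y).$$
*Moreover, $\int_1^\infty e^{\delta z}(\Pi-\nu)(dz)=\infty$ for every $\delta>0$.*

*Proof.* Take $f_0\in C_c^+$ with $\{f_0>0\}=(1,2)$. Let $w_n$ and $\nu_x^n$ correspond to $f=nf_0$. By Proposition 4.4 applied to translates of $f$, for $x<1$,
$$q_\ell^{\nu^n_x}(y)\ \downarrow\ p_\ell(y)\,\mathbf Q_{\ell,y}(\zeta\le1-x).$$
Taking Laplace transforms in $y$ and using (5.2), we get
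$$w_n(x,\lambda)\ \downarrow\ (1-x)^{-\kappa}\,W\big((1-x)^{\kappa-1}\lambda\big),\tag{5.3}$$
where $W=\lim_nw_n(0,\cdot)$ might a priori equal $-\infty$.

Put $\theta_n=|\nu_0^n|=-w_n(0,0+)$, a nondecreasing sequence. For fixed $n$, as $\lambda\downarrow0$, the solutions $u_{0,\lambda}$ stay between $0$ and $u_{0,1}$, and their initial data converge. So they converge to a nonnegative solution $u_n$ of (2.2) on $[0,\infty)$ with $u_n(0)=0$ and $u_n'(0)=2\theta_n$. On $[0,1]$,
$$u_n'=2\sqrt{\theta_n^2+\psi(u_n)^2}.\tag{5.4}$$

The sequence $(u_n(1),u_n'(1))$ has no bounded subsequence. Otherwise the inequality $u_n''\le2\Psi(u_n)$ would bound $u_n$ uniformly on some interval $[1,1+\delta]$ along that subsequence. The equation $u_n''=2\Psi(u_n)-2nf_0$ would then force $u_n(1+\delta)<0$ for large $n$.

In particular $\theta_n>0$ for large $n$, and (5.4) gives
$$1=\int_0^{u_n(1)}\frac{dv}{2\sqrt{\theta_n^2+\psi(v)^2}} .$$
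Comparison with (1.5) shows that $\theta_n\le\theta$. By (5.4) and the previous paragraph, $u_n(1)\to\infty$. Hence $\theta_n\uparrow\theta$.

Thus the Laplace transforms of the $\nu_0^n$ increase to that of a measure $\nu$ of mass $\theta$. So $\nu_0^n\to\nu$ weakly, $\nu\in\mathcal N$, and $W=w^\nu$. Dominated convergence in (4.1) proves the first assertion.

For $x\le1/2$, the masses $|\nu^n_x|$ are uniformly bounded, by (5.3). Hence, for fixed $\lambda>0$, both $w_n$ and $\partial_\lambda w_n$ converge boundedly, and the integrated form of (4.6) passes to the limit. Evaluating the limiting equation at $x=0$ gives
$$\lambda^\alpha=2WW'+(\kappa-1)\lambda W'-\kappa W,\qquad\lambda>0 .$$
If $\Pi-\nu$ had an exponential moment, $W$ would extend analytically across $0$. So would $\lambda^\alpha$, which is impossible for $1<\alpha<2$. ∎

Combining Lemma 5.1 with (4.4) and (5.2), we obtain
$$\mathbf Q_{\ell,y}(\zeta>r)\le C_*\theta\,\ell\,r^{-\kappa}\qquad\text{for }y\le0.\tag{5.5}$$

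**Lemma 5.2.** *We have*
$$\liminf_{\ell\to\infty}\frac1\ell\log\inf_{y\le0}\mathbf Q_{\ell,y}(\zeta\le1)\ge-\theta .$$

*Proof.* **Truncation.** Fix $\delta>0$. For $B>1$ put
$$\nu_B=\nu\mathbf 1_{[0,B]}+\Pi\mathbf 1_{(B,\infty)},\qquad m=(\Pi-\nu)\mathbf 1_{(0,B]},\qquad w_B=w^{\nu_B},\qquad q=q_\ell^{\nu_B}.$$
Since $\nu\le\nu_B\in\mathcal N$, we have $q\le q_\ell^\nu$. The function $w_B$ extends to an entire function, convex on $\mathbb R$, with
$$w_B'(\lambda)=\int z\,\nu_B(dz)+\int z(1-e^{-\lambda z})\,m(dz).$$
Here $0\le w_B'(0)\le C_1:=\theta+\int_1^\infty z\,\Pi(dz)$. By Lemma 5.1, we can fix $B$ so large that $w_B'(-\delta)<0$ and $|\nu_B|\le\theta+\delta$.

**Tilting.** Given $y\le0$, choose $\lambda\ge-\delta$ with $\ell w_B'(\lambda)=-y$. Then
$$g(z)=e^{-\lambda z-\ell w_B(\lambda)}q(z)$$
is an infinitely divisible probability density with mean $y$, Lévy measure $\ell e^{-\lambda z}m(dz)$, and no Gaussian part. Let $\sigma^2$ be its variance, and put $b=\max(1,\lambda)$. The constants below do not depend on $\lambda\ge-\delta$ or on $\ell\ge1$.

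Since $\Pi-m$ is a finite positive measure, $\int_0^\varepsilon z^2m(dz)\asymp\varepsilon^{2-\gamma}$ for $\varepsilon\le1$. It follows that $\sigma^2\asymp\ell b^{\gamma-2}$, and that the third cumulant is at most $C\ell b^{\gamma-3}\le C\ell^{-1/2}\sigma^3$. So the characteristic function $\chi$ of the standardised law satisfies
$$\chi(\tau)=\exp\big(-\tau^2/2+O(\ell^{-1/2}|\tau|^3)\big).$$
Put $t=\tau/\sigma$. Keeping only the jumps below $1/\max(|t|,b)$ gives
$$|\chi(\tau)|\le\exp\big(-c\,\ell t^2\max(|t|,b)^{\gamma-2}\big)\le\exp\big(-c\min(\tau^2,|\tau|^\gamma)\big).$$
By Fourier inversion, $\sigma g(y+\sigma\,\cdot)$ converges uniformly to the standard normal density as $\ell\to\infty$, uniformly in $\lambda\ge-\delta$. For large $\ell$, therefore,
$$g(y)\ge\frac1{3\sigma}\qquad\text{and}\qquad\sup g\le2g(y).$$

**Case $\lambda\le0$.** Here $\lambda y\ge0$, and convexity gives $w_B(\lambda)\ge-|\nu_B|-C_1\delta$. So
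$$q(y)\ge c\,\ell^{-1/2}e^{-\ell(\theta+\delta+C_1\delta)},$$
while $p_\ell\le1$ for large $\ell$.

**Case $\lambda>0$.** Here $q(y-z)\le2e^{-\lambda z}q(y)\le2q(y)$ for $z\ge0$. By (4.3),
$$p_\ell(y)\le2e^{\ell|\nu_B|}q(y)\le 2e^{\ell(\theta+\delta)}q(y).$$

In both cases, use $\mathbf Q_{\ell,y}(\zeta\le1)\ge q(y)/p_\ell(y)$, let $\ell\to\infty$, and then let $\delta\downarrow0$. ∎

### 5.2 The lower bounds

Condition on $(L(0),Y(0))$ and fix $\delta>0$. For large $k$, put
$$\ell_k=e^{-k^{1+\delta}},\qquad K_k=\frac{\log k}{\theta+\delta},\qquad \rho_k=(\ell_k/K_k)^{1/\kappa},\qquad T_k=\tau_{\ell_k}<R .$$
By the strong Markov property, (4.10), (5.2) and Lemma 5.2,
$$P(T_{k+1}-T_k\le\rho_k\mid\mathcal F_{T_k})\ge e^{-(\theta+\delta)K_k}=1/k$$
for large $k$. These events are $\mathcal F_{T_{k+1}}$-measurable. By Lévy's conditional Borel–Cantelli lemma, infinitely many of them occur.

By (5.5),
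$$P(R-T_{k+1}>\delta\rho_k)\le CK_k\,\ell_{k+1}/\ell_k\le CK_k\,e^{-k^\delta},$$
which is summable. So for infinitely many $k$, the number $\varepsilon_k=R-T_k$ satisfies $\varepsilon_k\le(1+\delta)\rho_k$, while $L(R-\varepsilon_k)=K_k\rho_k^\kappa$.

The function $\varepsilon^\kappa\log\log(1/\varepsilon)$ is increasing near $0$, and $\log\log(1/\rho_k)\sim(1+\delta)\log k$. The limsup in Theorem 3 is therefore at least $(\theta+\delta)^{-1}(1+\delta)^{-\kappa-1}$. Let $\delta\downarrow0$.

For the second assertion, (5.5) and Borel–Cantelli give
$$(R-\tau_{e^{-k}})^\kappa\le e^{-k}k^{1+\delta}\qquad\text{for all large }k.$$
For small $\varepsilon$, choose $k$ with $e^{-k-1}<L(R-\varepsilon)\le e^{-k}$. Then $R-\varepsilon\ge\tau_{e^{-k}}$, so $\varepsilon^\kappa\le e^{-k}k^{1+\delta}$. This forces $k\le C\log(1/\varepsilon)$, and hence
$$L(R-\varepsilon)\ge c\,\varepsilon^\kappa(\log(1/\varepsilon))^{-1-\delta}.$$
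Since $\delta$ is arbitrary, the constant $c$ can be dropped.

### 5.3 The upper bound

Fix $0<\vartheta<\theta$ and $s\ge0$ such that $k_0:=\theta-\vartheta-\psi(s)>0$. Put $p^s_\ell(y)=e^{-sy}p_\ell(y)$. By Theorem 2 and Lemma 5.1, for $z>0$,
$$E_{z\delta_0}\big[e^{\vartheta L(0)+sY(0)};\,R\le1\big]=e^{-sz}\int_0^\infty\frac z\ell\,e^{\vartheta\ell}(q^\nu_\ell*p^s_\ell)(-z)\,d\ell .$$
The function $e^{\vartheta\ell}\,q^\nu_\ell*p^s_\ell$ is $e^{-k_0\ell}$ times the density of a spectrally positive Lévy process. By (F5), the expectation is at most $e^{-\lambda_*z}$, where $\lambda_*=s+\Phi(k_0)>0$.

Put
$$\mathcal E^s_r(x)=\exp\big(\vartheta r^{-\kappa}L(x)+sr^{1-\kappa}Y(x)\big).$$
Scaling in (1.3) and (5.2), followed by (5.1), gives for $x,r>0$
$$E[\mathcal E^s_r(x);\,x<R\le x+r]\le E\big[e^{-\lambda_*r^{1-\kappa}\mathcal Z_x};\,\mathcal Z_x>0\big]=G(c_0x+\lambda_*^{-\beta/2}r)-G(c_0x).$$
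Since $G$ increases from $0$ to $1$, integrating over $x$ yields
$$E\int_{(R-r)^+}^R\mathcal E_r^s(x)\,dx\le Cr.\tag{5.6}$$

Let $g_r=\mathcal E^0_r$, and fix an admissible $s>0$. Almost everywhere,
$$(g_r')^+=2\vartheta r^{-\kappa}Y^+g_r\le\frac{2\vartheta}{sr}\,\mathcal E^s_r .$$
For $0<\delta<1$, on the event $\{R>r\}$,
$$\sup_{[R-(1-\delta)r,\,R]}g_r\le\frac1{\delta r}\int_{R-r}^Rg_r+\int_{R-r}^R(g_r')^+ .$$
Apply (5.6) with parameters $0$ and $s$. It shows that the expectation of the right side on $\{R>r\}$ is bounded uniformly in $r$.

Take $r=(1-\delta)^k$. By Markov's inequality and Borel–Cantelli, the supremum is at most $k^{1+\delta}$ for all large $k$. Thus, for $(1-\delta)^{k+2}<\varepsilon\le(1-\delta)^{k+1}$,
$$L(R-\varepsilon)\le\frac{1+\delta}{\vartheta(1-\delta)^{2\kappa}}\,\varepsilon^\kappa\log k .$$
Here $\log k\sim\log\log(1/\varepsilon)$. Let $\delta\downarrow0$ and $\vartheta\uparrow\theta$. ∎
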